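\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{The Regularity Threshold for the Discrete Derivative\\ of the $\beta$-Hermite Eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much regularity is needed in the central limit theorem for the difference between the linear statistics of the $\beta$-Hermite tridiagonal matrix and of its minor. The theorem holds for all test functions in the Sobolev class $H^s$ exactly when $s\ge1$ for $\beta<4$, when $s>1$ for $\beta=4$, and when $s\ge\frac32-\frac2\beta$ for $\beta>4$. There is no restriction on the support of the test function. For every other exponent, even tightness fails. As a consequence, the associated Young diagram has Brownian fluctuations about the Vershik-Kerov-Logan-Shepp curve for all $\beta>0$.
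\end{abstract}

\section{Introduction}

Fix $\beta>0$. In the scaling used here, the $\beta$-Hermite ensemble consists of $N$ real points with joint density proportional to
\begin{equation}\label{eq:beta}
\prod_{i<j}|\lambda_i-\lambda_j|^\beta\prod_{i=1}^N e^{-\beta N\lambda_i^2/4}.
\end{equation}
Dumitriu and Edelman \cite{DE} realized it as the spectrum of the symmetric matrix
\[
Y_N=\frac1{\sqrt{\beta N}}\begin{pmatrix}
\N(0,2)&\chi_{(N-1)\beta}&&\\
\chi_{(N-1)\beta}&\N(0,2)&\ddots&\\
&\ddots&\ddots&\chi_\beta\\
&&\chi_\beta&\N(0,2)
\end{pmatrix},
\]
whose entries on and above the diagonal are independent normal and chi variables. Deleting the first row and column gives a matrix $\widehat Y_N$. The subject of this article is the discrete derivative
\[
D_N(f)=\tr f(Y_N)-\tr f(\widehat Y_N).
\]
The choice $f=|\cdot-x|$ gives the height at $x$ of Kerov's rectangular Young diagram of the two interlacing spectra, so rough test functions arise naturally.

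Goel and Ahn \cite{GA} proved for every $\beta>0$ and every \emph{polynomial} $f$ that $\sqrt N(D_N(f)-\E D_N(f))$ is asymptotically normal with variance $\frac2\beta\int f'^2\sigma$, where $\sigma$ is the semicircle density. For real and complex Wigner matrices, which cover $\beta=1,2$, the limit shape is due to Bufetov \cite{Buf}, following Kerov. In that setting Erd\H{o}s and Schr\"oder \cite{ES} proved the central limit theorem for $f\in H^2$ and for the Young diagram. They also remark that it extends to those $f\in H^1$ which satisfy an integrability condition at the edges. Sodin \cite{Sod} approached these fluctuations through the Markov correspondence, and Gorin and Zhang \cite{GZ} treated the $\beta$-Jacobi ensemble.

The form of the variance suggests that $f\in H^1$ should be enough for all $\beta$. We show that this is true precisely for $\beta<4$, and we find the exact range of Sobolev exponents for every $\beta$, endpoints included. Thus the limit depends on $\beta$ only through a constant factor, but its domain of validity has a transition at $\beta=4$. Already for the Gaussian Symplectic Ensemble there is a continuously differentiable counterexample. The obstruction comes from test functions which oscillate with the period of the eigenvalue spacing.

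The exponent comes from the term $r^{-4/\beta}\cos(2\pi r)$, predicted by Haldane and Forrester, in the pair correlation of the $\mathrm{Sine}_\beta$ process. Qu and Valk\'o \cite{QV} expressed that correlation through a system of ordinary differential equations for the Fourier moments of a phase, and Assiotis \cite{As} used the system to prove the predicted leading asymptotics. Our two-point analysis has the same outline as his: decay in the Fourier index is obtained by integration by parts, and oscillating couplings are then removed. We need estimates at finite $N$, up to macroscopic distances and up to the spectral edges. These come from an exact equation for the joint law of one resolvent entry at several points, Proposition \ref{exact}. Related equations appear in \cite{BV} at the soft edge and in \cite{Rum} for characteristic polynomials.

The corresponding question for $\tr f(Y_N)$ itself concerns the space $H^{1/2}$; see \cite{LS} and the preprint \cite{Zh} for functions in $H^{1/2+\e}$ supported in the bulk. Those results describe fluctuations of order $1$, whereas ours are of order $N^{-1/2}$. For circular ensembles, a logarithmic excess of the variance at $\beta=4$ was found in \cite{JM}; see also \cite{Lam}.

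Section \ref{setup} contains the statements and Section \ref{proofs} the proofs. In Section \ref{diagram} we apply the results to the Young diagram.

\section{Preliminary Notions and Main Results}\label{setup}

As in \cite{GA}, the matrices are coupled so that $\sqrt M\,Y_M$ is the lower right corner of $\sqrt N\,Y_N$ for $M\le N$. Put
\[
\sigma(x)=\frac{\sqrt{4-x^2}}{2\pi},\qquad
\Omega_f=\int_{-2}^2\frac{f(x)\,dx}{\pi\sqrt{4-x^2}},\qquad
\Phi_N(f)=\sqrt N\,\big(D_N(f)-\Omega_f\big).
\]
We write $H^s$ for the $L^2$ Sobolev space on $\R$. Test functions are taken with $s>\frac12$, so that they are continuous. We write $C^s$ for the H\"older class, with $C^1$ meaning continuously differentiable. Define
\[
S_\beta=\begin{cases}
[1,\infty)&\text{if }\beta<4,\\
(1,\infty)&\text{if }\beta=4,\\
[\frac32-\frac2\beta,\infty)&\text{if }\beta>4.
\end{cases}
\]

\subsection{Law of Large Numbers}

\begin{theorem}[Law of Large Numbers with Rate]\label{LLN}
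Let $s\in S_\beta$. There is $C=C(\beta,s)$ such that, for all $N$ and all $f$ with $f'\in H^{s-1}$,
\[
\E|D_N(f)-\Omega_f|^2\le\frac CN\,\|f'\|_{H^{s-1}}^2 .
\]
\end{theorem}

\subsection{Central Limit Theorem}

\begin{theorem}[Central Limit Theorem]\label{CLT}
Let $s\in S_\beta$, let $f_1,\dots,f_n\in H^s_{\rm loc}$ be real valued, and let $0<\alpha_1,\dots,\alpha_n\le1$. Then $(\Phi_{\lfloor\alpha_iN\rfloor}(f_i))_{i=1}^n$ converges in distribution to a centered Gaussian vector with covariances
\[
\one_{\alpha_i=\alpha_j}\,\frac2\beta\int_{-2}^2f_i'(x)f_j'(x)\sigma(x)\,dx .
\]
If the $f_i$ grow at most polynomially, then means and covariances converge as well, so one may also center by the expectation.
\end{theorem}

The set $S_\beta$ cannot be enlarged, whatever centering is used.

\begin{theorem}[Sharpness]\label{sharp}
Let $s>\frac12$ with $s\notin S_\beta$. There is a real $f\in H^s_{\rm loc}\cap C^s$, with $f'$ supported in $[-1,1]$, such that $\sqrt N(D_N(f)-c_N)$ is not tight for any sequence of constants $c_N$.
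\end{theorem}

In particular, the central limit theorem holds for all Lipschitz functions, or for all $C^1$ functions, if and only if $\beta<4$.

\section{Proofs of Results}\label{proofs}

We use three facts from the literature.
\begin{itemize}
\item[(F1)] \cite{DE} The eigenvalues of $Y_N$ have density (\ref{eq:beta}). The squared first coordinates $q_1,\dots,q_N$ of the unit eigenvectors are independent of the eigenvalues and have the Dirichlet$(\frac\beta2,\dots,\frac\beta2)$ law.
\item[(F2)] \cite[Corollary 1.6]{BMP} For $0\le t\le N^{2/3}$, we have $\P(\|Y_N\|>2+tN^{-2/3})\le Ce^{-ct^{3/4}}$.
\item[(F3)] \cite[Theorems 2.1, 2.3, 2.4]{GA} For polynomials, $D_N(f)\to\Omega_f$ in probability, and the convergence in distribution in Theorem \ref{CLT} holds with centering by the expectation.
\end{itemize}

Throughout, $\tau=2/\beta$, and constants may depend on $\beta$ and $s$. Let
\[
G(z)=\sum_{i=1}^N\frac{q_i}{z-\lambda_i}=\frac{\det(z-\widehat Y_N)}{\det(z-Y_N)},\qquad R(z)=\frac1{G(z)},\qquad \xi(x)=\one_{R(x)<0}.
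\]
The function $R$ maps the upper half-plane to itself. Put $\xi_\infty(x)=\frac1\pi\arccos\frac x2$ on $[-2,2]$, extended by $1$ to the left and by $0$ to the right. By interlacing, $\xi(x)$ is almost everywhere the number of eigenvalues of $Y_N$ above $x$ minus that of $\widehat Y_N$. Hence
\begin{equation}\label{eq:shift}
D_N(f)-\Omega_f=\int f'(x)\big(\xi(x)-\xi_\infty(x)\big)\,dx .
\end{equation}
For $x=2\cos\theta_x$ with $0<\theta_x<\pi$, define
\[
\zeta_x=e^{i\theta_x},\quad \omega(x)=\sqrt{4-x^2},\quad \Theta(x)=\int_0^x\omega,\quad
v_x(z)=\frac{R(z)-\zeta_x}{R(z)-\bar\zeta_x},\quad u(x)=v_x(x).
\]
The function $v_x$ maps the upper half-plane into the unit disc and $\R$ into the unit circle. The argument of $u(x)$ is a Pr\"ufer phase, as in \cite{VV}. The half-line $R<0$ corresponds to the arc from $1$ to $\zeta_x^2$, so
\begin{equation}\label{eq:fourier}
\xi(x)-\xi_\infty(x)=\sum_{k\ne0}a_k(x)u(x)^k,\qquad a_k(x)=\frac{1-\bar\zeta_x^{2k}}{2\pi ik},\qquad |a_k|\le\min\Big(\omega,\frac1{|k|}\Big).
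\end{equation}

A \emph{window} is an interval $I=[x_0-c_0\kappa,x_0+c_0\kappa]$ with $\kappa=2-|x_0|\ge N^{-2/3}$. The constant $c_0=c_0(\beta)\le\frac1{100}$ is fixed in Lemma \ref{high}. We write $\frac12I$ for the concentric interval of half the length, and
\[
\delta=\frac1{N\sqrt\kappa},\qquad T=\frac\kappa\delta=N\kappa^{3/2},\qquad r=\frac{|x-y|}\delta\quad(x,y\in I).
\]
On $I$ we have $\omega\asymp\sqrt\kappa$, and $\delta$ is the order of the eigenvalue spacing. All estimates are uniform in the window.

\subsection{Preliminary Asymptotics}

\subsubsection{An Exact Equation}

\begin{proposition}\label{exact}
Let $z_1,\dots,z_n\in\mathbb C$, with $z_j\ne z_1$ for $j\ge2$, and put $R_j=R(z_j)$. Let $\psi=\prod_j\psi_j(R_j)$, where $\psi_j$ is a rational function which is bounded on the half-plane containing $z_j$, or on $\R$ if $z_j$ is real. With $\partial_j=\partial/\partial R_j$,
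\begin{equation}\label{eq:exact}
\frac{\partial}{\partial z_1}\E\psi=\E\bigg[N(R_1^2-z_1R_1+1)\partial_1\psi-\tau\,\partial_1\sum_{j\ge1}R_j\partial_j\psi-\tau\sum_{j\ge2}\frac{(R_1-R_j)^2}{z_1-z_j}\,\partial_1\partial_j\psi\bigg].
\end{equation}
\end{proposition}

\begin{proof}
Suppose first that no $z_j$ is real. Write $z=z_1$, $g_i=(z-\lambda_i)^{-1}$, $G=G(z)$ and $m=\sum_ig_i$. Consider the vector fields
\[
V_1=\sum_iq_ig_i\,\partial_{\lambda_i}+\sum_{i\ne j}q_iq_j\frac{g_i+g_j}{\lambda_i-\lambda_j}\,\partial_{q_i},\qquad
V_2=\sum_iq_i(g_i-G)\,\partial_{q_i},\qquad V=V_1-GV_2 .
\]
They are tangent to the simplex $\sum q_i=1$. For nonreal $y$ put $h_i=(y-\lambda_i)^{-1}$ and $Q=\sum q_ig_ih_i$, so that $(y-z)Q=G-G(y)$. From $h_i-h_j=(\lambda_i-\lambda_j)h_ih_j$ we get $V_1G(y)=QG(y)$ and $V_2G(y)=Q-GG(y)$. Therefore
\[
VG(y)=\frac{(G-G(y))^2}{z-y}+G^2G(y)\quad(y\ne z),\qquad VG=G^3 .
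\]
The divergences with respect to the law in (F1) are
\begin{align*}
\operatorname{div}V_1&=-G'-\frac N\tau(zG-1)+\frac1\tau\sum_{i\ne j}q_i\,\frac{2g_i-(g_i+g_j)}{\lambda_i-\lambda_j}
=-G'+\frac{Gm+G'-N(zG-1)}\tau,\\
\operatorname{div}(GV_2)&=\frac{G(m-NG)}\tau-G'-G^2 .
\end{align*}
The quantity $m$ cancels in the difference:
\[
\tau\operatorname{div}V=G'+N(G^2-zG+1)+\tau G^2 .
\]
Let $\phi$ be $\psi$ written as a function of the variables $G_j=G(z_j)$. Integration by parts gives
\[
\E\big[V\partial_{G_1}\phi+(\partial_{G_1}\phi)\operatorname{div}V\big]=0 .
\]
This is justified because the density is absolutely continuous in $\lambda\in\R^N$, each $|\lambda_i-\lambda_j|^{-1}$ is integrable, and the $\partial_{q_i}$ component of $V$ vanishes on the face $q_i=0$. Since $\E[G'\partial_{G_1}\phi]=\partial_{z_1}\E\phi$, we obtain
\[
\partial_{z_1}\E\phi=-\E\bigg[N(G_1^2-z_1G_1+1)\partial_{G_1}\phi+\tau G_1^2\partial_{G_1}\sum_{j\ge1}G_j\partial_{G_j}\phi+\tau\sum_{j\ge2}\frac{(G_1-G_j)^2}{z_1-z_j}\partial_{G_1}\partial_{G_j}\phi\bigg].
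\]
The substitution $R_j=1/G_j$ turns this into (\ref{eq:exact}).

If $z_j$ is real, use partial fractions to split $\psi_j$ into a part bounded on the upper half-plane and a part bounded on the lower one. The operators $\partial_R$, $R\partial_R$, $R^2\partial_R$ preserve both classes. We may therefore approach $z_j$ from the appropriate side and use bounded convergence, after integrating (\ref{eq:exact}) in $\operatorname{Re}z_1$.
\end{proof}

In the coordinate $w=(R-\zeta_x)/(R-\bar\zeta_x)$, with $\zeta=\zeta_x$ and $\omega=\omega(x)$, we have
\begin{equation}\label{eq:coord}
\begin{gathered}
(R^2-xR+1)\partial_R=i\omega w\,\partial_w,\qquad
\partial_R=\frac{(1-w)^2}{i\omega}\,\partial_w,\qquad
R\partial_R=\frac{(\zeta-\bar\zeta w)(1-w)}{i\omega}\,\partial_w,\\
\frac{\partial w}{\partial x}\Big|_R=\frac{(\zeta+\bar\zeta w)(1-w)}{\omega^2}.
\end{gathered}
\end{equation}
If $w_1,w_2$ are such coordinates based at $x,y$, then
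\begin{equation}\label{eq:cross}
(R_1-R_2)^2\partial_1\partial_2=B^2\partial_{w_1}\partial_{w_2},\qquad
B=\frac{(\zeta_x-\bar\zeta_xw_1)(1-w_2)-(\zeta_y-\bar\zeta_yw_2)(1-w_1)}{i\sqrt{\omega(x)\omega(y)}} .
\end{equation}
For $x=y$ this is $B=w_1-w_2$. For $x,y$ in a window, the derivatives of order $j\ge0$ in $(x,y)$ of the coefficients of $B$ are $O(\kappa^{-j})$.

For $k,l\ge0$ define
\[
F_{k,l}(x,y)=\E\big[u(x)^k\,\overline{u(y)}^{\,l}\big],\qquad A_{k,l}(x,y)=e^{-iN(k\Theta(x)-l\Theta(y))}F_{k,l}(x,y).
\]
For $x\ne y$ in a window, (\ref{eq:exact})--(\ref{eq:cross}) give
\begin{equation}\label{eq:modes}
\partial_xF_{k,l}=ikN\omega(x)F_{k,l}+\frac{\tau kl}{x-y}\big(F_{k+1,l+1}-2F_{k,l}+F_{k-1,l-1}\big)+\sum_{|a|,|b|\le2}c^{ab}_{k,l}\,F_{k+a,l+b}.
\end{equation}
No negative index occurs, and
\begin{equation}\label{eq:coef}
|c^{ab}_{k,l}|+\kappa|\nabla c^{ab}_{k,l}|\le C(k+l)^2/\kappa ,
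\end{equation}
with $C$ independent of $c_0$. The equation in $y$ follows from $F_{k,l}(x,y)=\overline{F_{l,k}(y,x)}$. Its first term is $-ilN\omega(y)F_{k,l}$, and its singular term is the negative of the one in (\ref{eq:modes}).

\subsubsection{A Priori Bounds}

We begin with a local law. It is proved by a recursion on moments, in the spirit of \cite{BMP}.

\begin{lemma}\label{local}
Let $x\in I$, $0<\eta\le\kappa$ and $|z-x-i\eta|\le\eta/2$. Then $\E|v_x(z)|^{2j}\le C_j(\delta/\eta+\eta/\kappa)^j$ for all $j\ge1$.
\end{lemma}

\begin{proof}
Write $v=v_x(z)$. Apply (\ref{eq:exact}) at the points $z,\bar z$ to $\psi=v_x(z)^jv_x(\bar z)^{-j}=|v|^{2j}$. Since $|v'|\le C/\eta$, the left side is $O(\eta^{-1}\E|v|^{2j-1})$. By (\ref{eq:coord}), the first term on the right is
\[
ijN\omega(x)\big(\E|v|^{2j}+O(\eta/\kappa)\,\E|v|^{2j-1}\big).
\]
The other two terms are $O((\kappa^{-1}+\eta^{-1})\E|v|^{2j-2})$. As $|v|\le1$, we get $\E|v|^{2j}\le C_j(\delta/\eta+\eta/\kappa)\E|v|^{2j-2}$, and the claim follows by induction.
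\end{proof}

\begin{lemma}\label{smooth}
For $x,y\in I$ and every $M$, we have $|F_{k,l}(x,y)|\le C_M\min(k+l,r)^{-M}$.
\end{lemma}

\begin{proof}
We may assume that $k\ge l$ and that $n=\min(k,r)$ is large. Put $\eta=\sqrt n\,\delta$. Each of the quantities
\begin{equation}\label{eq:small}
\frac1k,\qquad\frac\delta\eta,\qquad\frac\eta{k\delta},\qquad\frac\eta\kappa,\qquad\frac\eta{|x-y|}
\end{equation}
is at most $n^{-1/2}$. For fixed integers $j\ge0$, $a$, $b$, let
\[
E_{j,a,b}(z)=\E\big[v_x(z)^ju(x)^{k+a}\,\overline{u(y)}^{\,l+b}\big].
\]
We claim that for every $m\ge0$,
\[
|E_{j,a,b}(z)|\le C_{j,a,b,m}\,n^{-(j+m)/4}\qquad\text{when }|z-x-i\eta|\le2^{-m-1}\eta .
\]
The lemma is the case $j=a=b=0$.

For $m=0$ the claim follows from Lemma \ref{local}. For the inductive step, apply (\ref{eq:exact}) at the points $z,x,y$ to $E_{j+1,a-1,b}$. The term with denominator $z-x$ is
\[
-\frac{\tau(j+1)(k+a-1)}{z-x}\big(E_{j,a,b}-2E_{j+1,a-1,b}+E_{j+2,a-2,b}\big).
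\]
The other terms on the right are finitely many $E_{j',a',b'}$ with $j'\ge j-1$, and their coefficients are $O(\delta^{-1}+k/\kappa+k/|x-y|)$. On the smaller disc, Cauchy's estimate bounds the left side by $C\eta^{-1}n^{-(j+1+m)/4}$. Multiplying the equation by $\eta/k$ and using (\ref{eq:small}), we find
\[
|E_{j,a,b}|\le Cn^{-(j+1+m)/4}+Cn^{-1/2}\,n^{-(j-1+m)/4}.
\]
This is the claim for $m+1$.
\end{proof}

Taking $l=0$ and $|x-y|\ge c_0\kappa$ gives $|\E u(x)^k|\le C_M\min(|k|,T)^{-M}$. In particular,
\begin{equation}\label{eq:onepoint}
\sum_{|k|\le2N}|\E u(x)^k|\le C\qquad\text{if }T\ge cN^{1/20}.
\end{equation}

\subsubsection{Decay of Correlations}

Given $x>y$ in $I$, put $x_\circ=(x+3y)/4$. We follow the segment
\[
(x_t,y_t)=(x_\circ+\tfrac34t,\ x_\circ-\tfrac14t),\qquad 0<t\le x-y,
\]
on which $x_t-y_t=t$. Let $\varphi_{a,b}(t)=N(a\Theta(x_t)-b\Theta(y_t))$. The direction of the segment is chosen so that, for $|a|,|b|\le2$ and $(a,b)\ne(0,0)$,
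\[
|\varphi_{a,b}'|=\tfrac N4|3a\omega(x_t)+b\omega(y_t)|\asymp\delta^{-1},\qquad|\varphi_{a,b}''|\le C(\delta\kappa)^{-1}.
\]
Along the segment, the equations in $x$ and $y$ combine to
\begin{equation}\label{eq:path}
A_{k,l}'=\frac{\tau kl}t\big(e^{i\varphi_{1,1}}A_{k+1,l+1}-2A_{k,l}+e^{-i\varphi_{1,1}}A_{k-1,l-1}\big)+\sum_{|a|,|b|\le2}d^{ab}_{k,l}\,e^{i\varphi_{a,b}}A_{k+a,l+b},
\end{equation}
where the $d^{ab}_{k,l}$ obey (\ref{eq:coef}). The diagonal part has propagator
\[
\cE(t_0,t)=(t_0/t)^{2\tau kl}\exp\int_{t_0}^td^{00}_{k,l}.
\]
Apply Duhamel's formula. Integrate each off-diagonal term by parts against its phase, and use (\ref{eq:path}) for the derivative of $A_{k+a,l+b}$. With $M(t)=\max_{|a|,|b|\le4}|A_{k+a,l+b}(t)|$, this gives for $\delta\le t_0\le t$
\begin{multline}\label{eq:avg}
|A_{k,l}(t)-\cE(t_0,t)A_{k,l}(t_0)|\\
\le C(k+l)^4\bigg[\frac\delta tM(t)+|\cE(t_0,t)|\frac\delta{t_0}M(t_0)+\int_{t_0}^t|\cE(t',t)|\frac\delta{t'}M(t')\frac{dt'}{t'}\bigg].
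\end{multline}

Fix a power of two $K_0\ge16$ with $\tau K_0^2\ge12$.

\begin{lemma}\label{high}
If $c_0$ is small enough, then $|F_{k,l}(x,y)|\le CK^{-10}r^{-2}$ whenever $K\ge K_0$, $k,l\in[K,2K]$ and $r\ge K^{1/100}$.
\end{lemma}

\begin{proof}
Let $k,l\in[K/2,3K]$. Since $t\le2c_0\kappa$, we have $|d^{00}_{k,l}|\le\tau K^2/(4t)$ for small $c_0$. Hence $|\cE(t',t)|\le(t'/t)^{\tau K^2/4}\le(t'/t)^3$. Put $t_0=K^{1/100}\delta$. By Lemma \ref{smooth}, all these $A_{k,l}$ are $O(K^{-20})$ for $t\ge t_0$. By (\ref{eq:avg}), those with $k,l\in[K-4,2K+4]$ are $O(K^{-16}t_0/t)$. A second application of (\ref{eq:avg}) gives $O(K^{-12}(t_0/t)^2)$ for $k,l\in[K,2K]$. The case $x<y$ follows by conjugation.
\end{proof}

\begin{lemma}\label{low}
Fix $k\ge1$ and put $\gamma=\min(\tau,\frac12)$. For $r\ge1$ we have $|F_{k,k}|\le C_kr^{-\gamma}$ and
\[
F_{k,k}(x,y)=\one_{k=1}\frac{i\tau}{N\omega(x)(x-y)}+O_k\big(r^{-2\tau}+r^{-1-\gamma/2}+T^{-1}\big).
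\]
\end{lemma}

\begin{proof}
We may assume $x>y$. Now $|\cE(t',t)|\le C_k(t'/t)^{2\tau}$, so the first bound follows from (\ref{eq:avg}) with $t_0=\delta$ and $M\le1$.

For the second, repeat the derivation of (\ref{eq:avg}) with $t_0=\delta$. The initial term is $O(r^{-2\tau})$. After the integration by parts, any term containing a coefficient $d^{ab}$ has $\delta/\kappa$ in place of $\delta/t'$, and contributes $O(T^{-1})$. All remaining terms involve only the diagonal modes $A_{j,j}$. By the first bound, those with $j\ge1$ contribute at most a constant times
\[
r^{-1-\gamma}+r^{-2\tau}+\int_\delta^t(t'/t)^{2\tau}(\delta/t')^{1+\gamma}\frac{dt'}{t'}\le C\big(r^{-2\tau}+r^{-1-\gamma/2}\big).
\]
Write $\varphi=\varphi_{1,1}$. The constant $A_{0,0}=1$ enters only through
\[
\tau\int_\delta^t\cE(t',t)\frac{e^{-i\varphi(t')}}{t'}\,dt'\quad(k=1),\qquad
\text{a multiple of }\int_\delta^t\cE(t',t)\frac{e^{-2i\varphi(t')}}{\varphi'(t')\,t'^2}\,dt'\quad(k=2).
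\]
Integrate the first by parts twice and the second once. This produces errors of the size just found, together with the boundary term $i\tau e^{-i\varphi(t)}/(t\varphi'(t))$ when $k=1$. Finally, $\varphi'(t)=N\omega(x)(1+O(t/\kappa))$ at $t=x-y$.
\end{proof}

\subsection{Proof of Theorem \ref{LLN}}

We treat separately the low harmonics in (\ref{eq:fourier}), the high harmonics, and the edges. Functions may be complex valued, and $\|\cdot\|$ is the norm of $L^2(\R)$. Put
\[
Q_k(g)=\E\Big|\int g(x)u(x)^k\,dx\Big|^2,\qquad \Lambda=1+\int_1^Tr^{-2\tau}\,dr .
\]
The condition $s\in S_\beta$ says exactly that $\Lambda\le CT^{2(s-1)}$ for all $T\ge1$.

\begin{lemma}\label{Qk}
Fix $k\ne0$.
\begin{itemize}
\item[(i)] If $g$ is supported in $I$, then $Q_k(g)\le C\delta\Lambda\|g\|^2$.
\item[(ii)] If $g=h'+ikN\omega h$, with $h\in C^1(\R)$ supported in $I$, then $Q_k(g)\le C(\delta\|g\|^2+\|h\|\,\|g\|)$.
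\item[(iii)] If $s\in S_\beta$, $s\le2$, $T$ is large and $g$ is supported in $\frac12I$, then
$Q_k(g)\le C\delta\big(\|g\|^2+\kappa^{2(s-1)}\|g\|_{H^{s-1}}^2\big)$.
\end{itemize}
\end{lemma}

\begin{proof}
By conjugation we may take $k\ge1$. Then $Q_k$ is the quadratic form with kernel $F_{k,k}$. Since $|F_{k,k}|\le1$, the region $r\le2$ contributes $O(\delta\|g\|^2)$. Part (i) now follows from Lemma \ref{low}, Schur's test, and the uniform $L^2$ boundedness of truncated Hilbert transforms.

For (ii), let $\vartheta$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Integrating by parts in $x$,
\[
\iint g(x)\overline{g(y)}\,\vartheta(r)F_{k,k}=-\iint h(x)\overline{g(y)}\,\big(\partial_x-ikN\omega(x)\big)\big(\vartheta(r)F_{k,k}\big).
\]
By (\ref{eq:modes}) and Lemma \ref{low}, the kernel on the right is
\[
\frac{\tau\one_{k=1}\one_{r>1}}{x-y}+O\big(\delta^{-1}(1+r)^{-1-\gamma}+\kappa^{-1}\big).
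\]
It has norm $O(1)$ on $L^2(I)$, which proves (ii).

For (iii), let $g_0$ be a mollification of $g$ at scale $\delta$. Put $h=g_0/(ikN\omega)$ and $g_1=h'+ikN\omega h=h'+g_0$. Then
\[
\|h\|\le C\delta\|g\|,\qquad\|g_1\|\le C\|g\|,\qquad\|g-g_1\|\le C\delta^{s-1}\|g\|_{H^{s-1}}+CT^{-1}\|g\| .
\]
Apply (ii) to $g_1$ and (i) to $g-g_1$, and use $\Lambda\le CT^{2(s-1)}$ and $\delta T=\kappa$.
\end{proof}

The next two proofs use the Fej\'er kernel on the unit circle,
\[
\mathcal F_n(w)=\Big|\frac1n\sum_{j=0}^{n-1}w^j\Big|^2=\sum_{|k|<n}\frac{n-|k|}{n^2}\,w^k .
\]
It satisfies $\mathcal F_n(e^{i\theta})\ge\frac14$ for $|\theta|\le1/n$, and $|1-w|\mathcal F_n(w)\le2/n$.

\begin{lemma}\label{tail}
If $T\ge cN^{1/20}$ and $g$ is supported in $I$, then for every $\beta>0$ and large $N$,
\[
\E\Big|\int g\sum_{|k|\ge K_0}a_ku^k\,dx\Big|^2\le\frac{C\kappa^{1/20}}N\,\|g\|^2 .
\]
\end{lemma}

\begin{proof}
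For a power of two $K\in[K_0,N]$, put $\Xi_K=\sum_{K\le k<2K}a_ku^k$ and $\eta=K^{1/100}\delta$. By (\ref{eq:onepoint}),
\begin{equation}\label{eq:Xi}
\E|\Xi_K(x)|^2\le C\sum_{K\le k<2K}|a_k|^2\le C\min(\kappa K,K^{-1}).
\end{equation}

Fix $x\in I$ and define on the unit circle
\[
\Psi_K(w)=\min\Big(1,\frac1{K|w-1|}\Big)+\min\Big(1,\frac1{K|w-\zeta_x^2|}\Big).
\]
For $y\in I$ and $R=R(y)$ we have $|u(y)-1|=\omega(y)/|R-\zeta_y|$ and $|u(y)-\zeta_y^2|=\omega(y)|R|/|R-\zeta_y|$. These change by bounded factors when the base point $\zeta_y$ is replaced by $\zeta_x$. Summation by parts therefore gives $|\Xi_K(y)|\le C\Psi_K(v_x(y))$.

Since $v_x$ is a finite Blaschke product, the Poisson integral of $\Psi_K\circ v_x$ at $z=x+i\eta$ equals the Poisson integral of $\Psi_K$ at $v_x(z)$; this is L\"owner's lemma. Consequently
\[
\int_{I\cap[x-\eta,x+\eta]}|\Xi_K(y)|\,dy\le C\eta\Big(\frac{\log K}K+\one_{|v_x(z)|>1/2}\Big).
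\]
Here $\delta/\eta+\eta/\kappa\le CK^{-1/100}$, so by Lemma \ref{local} the event on the right has probability $O(K^{-2})$. Use this bound and (\ref{eq:Xi}) for $|x-y|\le\eta$, and Lemma \ref{high} for $|x-y|>\eta$. We get
\[
\int_I\big|\E\,\Xi_K(x)\overline{\Xi_K(y)}\big|\,dy\le C\eta\min\big(\kappa K,\,K^{-3/2}\log K\big)+C\delta\kappa K^{-8}\le C\delta\kappa^{11/20}K^{-1/10},
\]
where the last step uses $\min(a,b)\le a^{11/20}b^{9/20}$. By Schur's test,
\[
\E\Big|\int g\,\Xi_K\Big|^2\le CN^{-1}\kappa^{1/20}K^{-1/10}\|g\|^2 .
\]
The same holds for $\overline{\Xi_K}$, and the square roots of these bounds are summable in $K$.

There remains the sum over $|k|\ge K_*$, where $N<K_*\le2N$. It is a difference of two tails of the series $\sum\frac{\sin k\theta}{\pi k}$, so at $x$ it is bounded by $C\Psi_{K_*}(u(x))$. By (\ref{eq:onepoint}), applied to rotations of $\mathcal F_N$, the point $u(x)$ lies in any given arc of length $1/N$ with probability $O(1/N)$. Hence $\E\Psi_{K_*}(u(x))^2\le C/N$. By Cauchy-Schwarz, this part contributes at most $C\kappa\|g\|^2/N$.
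\end{proof}

\begin{lemma}\label{edge}
Let $\kappa=N^{-19/30}$. If $g$ is supported in $[2-\kappa,\infty)$, then $\E|\int g(\xi-\xi_\infty)|^2\le C\|g\|^2/N$ for large $N$.
\end{lemma}

\begin{proof}
We have $\int_{2-\kappa}^2\xi_\infty^2\le C\kappa^2\le C/N$. Also $\E\int_{2+\kappa}^\infty\xi\le\E(\|Y_N\|-2-\kappa)_+\le C/N$, by (F2) and $\E\|Y_N\|^2\le CN$. By Cauchy-Schwarz, it remains to estimate $\int_Jg\xi$ for $J=[2-\kappa,2+\kappa]$.

Use the window centered at $x=2-\kappa$, for which $T=N^{1/20}$. Put $\eta=\kappa T^{-1/2}$, $z=x+i\eta$ and $v=v_x(z)$. By Lemma \ref{local}, $\P(|v|>\e)\le C_\e N^{-10}$ for each $\e>0$. The Poisson integral of $\xi$ at $z$ is $\frac1\pi\arg R(z)$, which is $O(\sqrt\kappa)$ when $|v|\le\frac12$. On that event,
\begin{equation}\label{eq:mass}
\int_J\xi\le C\kappa^{5/2}/\eta=CT^{3/2}/N .
\end{equation}

Next fix $y\in J$ and put $w=v_x(y)$. Apply (\ref{eq:exact}) at the points $z,y$ to $vw^k$, where $k\ne0$. The terms in which $w^k$ is not differentiated are $O(\delta^{-1})$. Hence $|\E[Zw^k]|\le CT/|k|$, where
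\[
Z=w^{-1}\Big[(v-w)^2-\frac{z-y}{\omega(x)^2}(1-v)^2(\zeta_x-\bar\zeta_xw)(1-w)\Big]=1+O(|v|+|1-w|).
\]
Take $n=\lfloor1/(2\theta_x)\rfloor\asymp\kappa^{-1/2}$. Summing over $k$ gives $|\E[Z\mathcal F_n(w)]|\le CT\log n/n$, and so
\[
\E\mathcal F_n(w)\le\frac{CT\log n}n+C\e\,\E\mathcal F_n(w)+C_\e N^{-10}.
\]
For small $\e$ the middle term is absorbed. If $\xi(y)=1$ then $\mathcal F_n(w)\ge\frac14$, whence $\E\xi(y)\le CT\sqrt\kappa\log N\le CN^{-1/4}$. Together with (\ref{eq:mass}), this gives
\[
\E\Big|\int_Jg\xi\Big|^2\le\E\Big[\int_J|g|^2\xi\int_J\xi\Big]\le C\big(N^{-1/4}N^{3/40}N^{-1}+N^{-10}\big)\|g\|^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{LLN}]
We may assume $s\le2$. For bounded $N$ the theorem follows from (\ref{eq:shift}) and Cauchy-Schwarz, so let $N$ be large. Choose a partition of unity $1=\chi_++\chi_-+\sum_I\chi_I$, where $\chi_\pm$ is supported in $\pm[2-N^{-19/30},\infty)$, and $\chi_I$ is supported in $\frac12I$ with $|\chi_I'|\le C/\kappa$. We may arrange that all the windows have $T\ge cN^{1/20}$, and that boundedly many have $\kappa$ in any dyadic range. Insert this partition in (\ref{eq:shift}).

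Lemma \ref{edge} handles $\chi_+$. It also handles $\chi_-$, because $-Y_N$ is conjugate to a copy of $Y_N$ by a diagonal matrix of signs.

In a window, Lemma \ref{tail} handles the harmonics $|k|\ge K_0$. For $0<|k|<K_0$, multiplication by $\chi_Ia_k$ has norm $O(\kappa^{1/2})$ on $L^2$ and $O(\kappa^{-1/2})$ on $H^1$. By interpolation, its norm on $H^{s-1}$ is $O(\kappa^{1/2-(s-1)})$. Lemma \ref{Qk}(iii) then gives
\[
Q_k(\chi_Ia_kf')\le C\delta\kappa\|f'\|^2_{H^{s-1}}=\frac{C\sqrt\kappa}N\|f'\|_{H^{s-1}}^2 .
\]
So each window contributes at most $C\kappa^{1/40}N^{-1/2}\|f'\|_{H^{s-1}}$ to the $L^2(\P)$ norm of (\ref{eq:shift}). This is summable over the windows.
\end{proof}

\subsection{Proof of Theorem \ref{CLT}}

\begin{proof}
Let $p$ be a polynomial. For large $N$, $D_N(p)$ is a fixed polynomial in finitely many diagonal entries and squared off-diagonal entries of $Y_N$. These variables differ from their limits $0$ and $1$ by $O(1/N)$ in mean and by $O(N^{-1/2})$ in every $L^q$. By Taylor expansion and (F3), $\E\Phi_N(p)\to0$ and $\Phi_N(p)$ is bounded in every $L^q$. So (F3) gives the whole theorem for polynomials.

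Let $\chi$ be smooth, compactly supported, and equal to $1$ on $[-3,3]$. By (F2), $\Phi_N(f)-\Phi_N(\chi f)\to0$ in probability for every $f$. If $f$ grows polynomially this also holds in $L^2$, because the moments of $\|Y_N\|$ grow at most polynomially in $N$.

For $f\in H^s_{\rm loc}$, choose polynomials $p_m$ with $\chi p_m\to\chi f$ in $H^s$. Theorem \ref{LLN} gives
\[
\sup_N\E|\Phi_N(\chi f)-\Phi_N(\chi p_m)|^2\to0\qquad(m\to\infty).
\]
Since $s\ge1$, the limiting covariance is continuous under this approximation. Both assertions follow.
\end{proof}

\subsection{Proof of Theorem \ref{sharp}}

From now on $I$ is the window centered at $0$, so that $\delta\asymp1/N$ and $T\asymp N$. For $\chi$ supported in $\frac12I$, define
\[
X(\chi)=\int\chi(x)e^{-iN\Theta(x)}u(x)\,dx .
\]
We show that these variables are too large when $\beta\ge4$, and then pass to a fixed test function by a category argument.

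\subsubsection{Positivity at the Microscopic Scale}

Let $x_N\in\frac12I$ and $\omega_N=\omega(x_N)$. Call random variables $\Pi_N\ge0$ \emph{distant weights} if they are integrals, against deterministic measures of bounded total variation, of monomials of bounded degree in the variables $u(y),\overline{u(y)}$ with $y\in I$ and $|y-x_N|\ge N^{-1/2}$. An example is $\Pi_N=1$. Fix a smooth nonzero function $\rho\ge0$ supported in $[0,1]$.

\begin{lemma}\label{micro}
Let $\Pi_N$ be distant weights. Every subsequence has a further subsequence along which, for all $k\ge0$ and $r\ne r'$,
\[
\E\Big[\Pi_N\,u\Big(x_N+\frac r{N\omega_N}\Big)^k\,\overline{u\Big(x_N+\frac{r'}{N\omega_N}\Big)}^{\,k}\Big]\to\phi_k(r-r'),
\]
where the $\phi_k$ are bounded and $\phi_0=\lim\E\Pi_N$. For $L\ge4$,
\[
J_L:=\iint\rho(r/L)\rho(r'/L)e^{-i(r-r')}\phi_1(r-r')\,dr\,dr'\ge
\begin{cases}c\phi_0L^{2-2\tau}&\text{if }\beta>4,\\ c\phi_0L\log L&\text{if }\beta=4,\end{cases}
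\]
where $c>0$ depends only on $\beta$ and $\rho$.
\end{lemma}

\begin{proof}
By Proposition \ref{exact}, the weighted moments satisfy (\ref{eq:modes}) and its analogue in $y$, with an additional error $O(N^{1/2})$. After rescaling, they are locally equi-Lipschitz off the diagonal, so subsequential limits exist. These limits are annihilated by $\partial_r+\partial_{r'}$, and they satisfy
\[
r(\phi_k'-ik\phi_k)=\tau k^2(\phi_{k+1}-2\phi_k+\phi_{k-1}),\qquad k\ge1,\ r\ne0 .
\]
As $\phi_k$ is bounded, $r\phi_k$ is continuous at $0$. The equation therefore holds on all of $\R$ in the sense of distributions.

Since $\Pi_N\ge0$, each $\phi_k$ is positive definite. By the Bochner-Schwartz theorem, $\phi_k(r)=\int e^{irt}\nu_k(dt)$ as distributions, with tempered measures $\nu_k\ge0$. The measure $\nu_0$ is an atom of mass $\phi_0$ at the origin. The equation becomes $((k-t)\nu_k)'=\tau k^2(\nu_{k+1}-2\nu_k+\nu_{k-1})$. On $t<k$ this reads
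\begin{equation}\label{eq:nu}
\big((k-t)^{1-2\tau k^2}\nu_k\big)'=\tau k^2(k-t)^{-2\tau k^2}(\nu_{k+1}+\nu_{k-1})\ge0 .
\end{equation}
Thus $(k-t)^{1-2\tau k^2}\nu_k$ is a nonnegative nondecreasing function there. For $k=1$ it jumps by at least $\tau\phi_0$ at $0$, so
\[
\nu_1(t)\ge\tau\phi_0(1-t)^{2\tau-1}\qquad(0<t<1).
\]
If $\tau=\frac12$, then (\ref{eq:nu}) with $k=2$ gives $\nu_2\ge c\phi_0$ on $(\frac12,1)$. Using (\ref{eq:nu}) with $k=1$ once more, we get $\nu_1(t)\ge c\phi_0\log\frac1{2(1-t)}$ on $(\frac12,1)$. Both bounds on $J_L$ now follow from
\[
J_L=L^2\int|\widehat\rho(L(t-1))|^2\,\nu_1(dt)\ge cL^2\,\nu_1\big((1-L^{-1},1)\big).\qedhere
\]
\end{proof}

\subsubsection{Lower Bounds in Probability}

For $L\ge4$ put $x_b=bL/N$ and $\rho_b(x)=\rho(N\omega(x_b)(x-x_b)/L)$, where $b$ ranges over the integers with $[x_b,x_{b+1}]\subset\frac12I$. The function $\rho_b$ is supported in $[x_b,x_{b+1}]$. Let
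\[
U=N\sum_b|X(\rho_b)|^2 .
\]

\begin{lemma}\label{critical}
Let $\beta=4$. There is $c>0$ such that $\P(U\ge c\log L)\to1$ as $N\to\infty$, for every fixed $L\ge4$.
\end{lemma}

\begin{proof}
We have $0\le U\le CL$. Let $U_b$ be $U$ with the blocks within distance $2N^{-1/2}$ of $x_b$ omitted, so that $|U-U_b|\le CLN^{-1/2}$. If $P$ is a polynomial which is nonnegative on $[0,CL]$, then the $P(U_b)$ are distant weights at $x_b$, for any choice of $b=b(N)$. Lemma \ref{micro} therefore gives
\[
N^2\,\E\big[P(U)|X(\rho_b)|^2\big]\ge cL\log L\;\E P(U)-o(1),
\]
uniformly in $b$. Summing over the $\asymp N/L$ blocks, we get $\liminf\E[P(U)(U-c'\log L)]\ge0$, with $c'>0$ independent of $P$ and $L$. By uniform approximation this holds for every continuous $P\ge0$. The choice $P(t)=(c'\log L-t)_+$ gives $\E(c'\log L-U)_+^2\to0$.
\end{proof}

For $\beta>4$ we show that $X$ correlates with a \emph{bounded} random variable, namely the phase at the edge of the spectrum.

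\begin{lemma}\label{super}
Let $\beta>4$. There are smooth functions $\chi_N$, supported in $\frac12I$ and bounded in $C^1$, and a constant $c>0$, such that $\P(|X(\chi_N)|\ge cN^{-\tau})\ge c$ for infinitely many $N$.
\end{lemma}

\begin{proof}
Here $\tau<\frac12$, and Lemma \ref{Qk}(i) gives
\begin{equation}\label{eq:upper}
\E|X(\chi)|^2\le CN^{-2\tau}\|\chi\|^2 .
\end{equation}
By the Paley-Zygmund inequality, it suffices to arrange that $\E|X(\chi_N)|\ge cN^{-\tau}$.

\emph{Step 1: macroscopic distances.} Apply Lemma \ref{micro} with $\Pi_N=1$ and $x_N=0$, and restrict $N$ to the resulting subsequence. If $\phi_1(r)$ were $o(|r|^{-2\tau})$, then $J_L$ would be $o(L^{2-2\tau})$. Since $\phi_1(-r)=\overline{\phi_1(r)}$, there are thus arbitrarily large $r_0$ with $|\phi_1(r_0)|\ge cr_0^{-2\tau}$.

Put $t_0=r_0/(2N)$. The singular terms cancel in $(\partial_x+\partial_y)A_{1,1}$, so this derivative is $O(1)$. Combining this with (\ref{eq:avg}), we get for $-c_1\le y<x\le c_1$ and $x-y\ge t_0$
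\[
A_{1,1}(x,y)=\Big(\frac{t_0}{x-y}\Big)^{2\tau}\Big(e^{-ir_0}\phi_1(r_0)+O(r_0^{-1}+c_1)+o(1)\Big).
\]
Fix $r_0$ large and then $c_1$ small, so that the errors are at most $\frac12|\phi_1(r_0)|$. Put $y_0=c_1$, and fix a smooth nonzero $\chi\ge0$ supported in $[-c_1,0]$. As $A_{1,1}(x,y_0)=\overline{A_{1,1}(y_0,x)}$,
\begin{equation}\label{eq:start}
\Big|\int\chi(x)A_{1,1}(x,y_0)\,dx\Big|\ge cN^{-2\tau}.
\end{equation}

\emph{Step 2: moving $y$ to the edge.} Let $x\in[-c_1,0]$ and $y_0\le y\le y_*=2-\kappa_*$, where $\kappa_*=(T_0/N)^{2/3}$ and $T_0\ge1$ will be a large constant. Write $\kappa=2-y$. For bounded indices, (\ref{eq:exact})--(\ref{eq:cross}) give
\begin{equation}\label{eq:far}
|\partial_xA_{k,l}|\le C\kappa^{-1/2},\qquad
\partial_yA_{1,l}=\sum_{|a|\le1,\,|b|\le2}p^{ab}_l\,e^{iN(a\Theta(x)-b\Theta(y))}A_{1+a,l+b}.
\end{equation}
Here $p^{0b}_l=O(\kappa^{-1})$ and $p^{\pm1,b}_l=O(\kappa^{-1/2})$. Derivatives of these coefficients in $x$ obey the same bounds, and a derivative in $y$ costs a factor $\kappa^{-1}$.

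We need the leading part of $p^{00}_1$. In the coordinate $w$ based at $y$, (\ref{eq:coord}) shows that the coefficient of $w$ in $\partial_yw|_R-\tau\partial_RR\partial_Rw$ is
\[
-\frac i{\omega(y)}+\frac{2\tau(y+\bar\zeta_y)}{\omega(y)^2}=\frac{3\tau}{2\kappa}+O(\kappa^{-1/2}).
\]
The terms which involve $x$ are $O(\kappa^{-1/2})$. Hence $p^{00}_1=\frac{3\tau}{2\kappa}+O(\kappa^{-1/2})$ and $\partial_xp^{00}_1=O(\kappa^{-1/2})$. Put
\[
W(x,y)=\exp\Big(-\int_{y_0}^yp^{00}_1(x,y')\,dy'\Big),\qquad H(y)=\int\chi(x)W(x,y)A_{1,1}(x,y)\,dx .
\]
Then $|W|+|\partial_xW|\le C\kappa^{3\tau/2}$.

For $h\in C^1(\R)$ supported in $[-c_1,0]$, we have
\begin{equation}\label{eq:test}
\Big|\int h\,e^{iNa\Theta(x)}A_{1+a,l}\,dx\Big|\le C\|h\|_{C^1}\times\begin{cases}N^{-\tau}&\text{if }a=0,\\(N\sqrt\kappa)^{-1}&\text{if }a=\pm1.\end{cases}
\end{equation}
The first bound is (\ref{eq:upper}). The second follows by integration by parts from the first estimate in (\ref{eq:far}). Note that $(N\sqrt\kappa)^{-1}\le N^{-2/3}\le N^{-\tau}$.

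Now differentiate $H$ using (\ref{eq:far}). The term $a=b=0$ cancels. By (\ref{eq:test}), the terms with $a=\pm1$ are $O(N^{-1}\kappa^{3\tau/2-1})$, so their integral in $y$ is $O(N^{-1})$. The remaining terms are $e^{-ibN\Theta(y)}Z_b(y)$ with $b\ne0$, where $Z_b=\int\chi Wp^{0b}_1A_{1,1+b}\,dx$. By (\ref{eq:far}) and (\ref{eq:test}),
\[
|Z_b|+\kappa|Z_b'|\le CN^{-\tau}\kappa^{3\tau/2-1}.
\]
Integration by parts in $y$ bounds the integrals of these terms by $CN^{-1-\tau}\kappa_*^{3(\tau-1)/2}=CT_0^{\tau-1}N^{-2\tau}$. Thus
\[
|H(y_*)-H(y_0)|\le CN^{-1}+CT_0^{\tau-1}N^{-2\tau},
\]
with $C$ independent of $T_0$. For large fixed $T_0$, (\ref{eq:start}) gives $|H(y_*)|\ge cN^{-2\tau}$.

Take $\chi_N=\kappa_*^{-3\tau/2}\chi\,W(\cdot,y_*)$, which is bounded in $C^1$. Since $|u(y_*)|=1$,
\[
\E|X(\chi_N)|\ge\big|\E\,X(\chi_N)\overline{u(y_*)}\big|=\kappa_*^{-3\tau/2}|H(y_*)|\ge cN^{-\tau}.\qedhere
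\]
\end{proof}

\subsubsection{Construction of the Test Function}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $\mathcal B$ be the Banach space of real functions which are constant on each side of $[-1,1]$ and whose restriction to $[-2,2]$ lies in $H^s\cap C^s$. Suppose that every $f\in\mathcal B$ admits a centering which gives tightness.

Let $D_N'$ be an independent copy of $D_N$, and put $\Delta_N(f)=\sqrt N(D_N(f)-D_N'(f))$. This is linear and continuous in $f$, and it is tight for each $f$. For $\e>0$, the closed sets
\[
\{f\in\mathcal B:\ \sup\nolimits_N\P(|\Delta_N(f)|>M)\le\e\},\qquad M=1,2,\dots,
\]
cover $\mathcal B$. By Baire's theorem one of them contains a ball. Taking differences, we see that $\Delta_N(f)$ is tight uniformly in $N$ and in $f$ from a bounded subset of $\mathcal B$.

If $s<1$, the unit ball of $\mathcal B$ contains smooth functions with $\int f'^2\sigma$ arbitrarily large. This contradicts Theorem \ref{CLT}. So let $s\ge1$, which forces $\beta\ge4$.

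Adding $1/N$ to every diagonal entry of $Y_N$ changes its law by a density with second moment $e^{1/\tau}$. Hence $\sqrt N(D_N(f(\cdot+1/N))-D_N'(f))$ is uniformly tight too. Subtract $\Delta_N(f)$, and use (\ref{eq:shift}) and $\Omega_{f(\cdot+1/N)}-\Omega_f=O(1/N)$. It follows that
\begin{equation}\label{eq:tight}
\sqrt N\,\Gamma(f),\qquad\text{where}\quad\Gamma(f)=\int\big(f'(x+1/N)-f'(x)\big)(\xi-\xi_\infty)(x)\,dx,
\end{equation}
is tight uniformly in $N$ and on bounded subsets of $\mathcal B$. By linearity this extends to complex $f$.

Let $\chi$ be smooth and supported in a subinterval of $\frac12I$ of length $\ell\ge1/N$, with $|\chi|+\ell|\chi'|\le C$. Define $f_\chi$ by $f_\chi(-1)=0$ and
\[
f_\chi'=\frac{\chi\,e^{-iN\Theta}}{a_1\,(e^{-i\omega}-1)} .
\]
The denominator is bounded away from zero on $I$. We claim that
\begin{equation}\label{eq:isolate}
\E|\Gamma(f_\chi)-X(\chi)|^2\le C\ell/N .
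\end{equation}
Indeed, $f_\chi'(\cdot+1/N)-f_\chi'$ equals $\chi e^{-iN\Theta}/a_1$ up to an error of $L^1$ norm $O(1/N)$. Expand $\xi-\xi_\infty$ by (\ref{eq:fourier}). The harmonic $k=1$ gives $X(\chi)$, and Lemma \ref{tail} bounds the harmonics $|k|\ge K_0$. For the other $k$, put $g=\chi e^{-iN\Theta}a_k/a_1$ and $h=g/(i(k-1)N\omega)$. Then $h'+ikN\omega h$ differs from $g$ by $O(1/(N\ell))$ on the support of $\chi$, so Lemma \ref{Qk}(ii) gives $Q_k(g)\le C\ell/N$. This proves (\ref{eq:isolate}).

Suppose that $\beta>4$, so that $1\le s<\frac32-\tau$. Take $\chi_N$ from Lemma \ref{super}. Since $f_{\chi_N}'=O(1)$ and $f_{\chi_N}''=O(N)$, we have $\|f_{\chi_N}\|_{\mathcal B}\le CN^{s-1}$. By (\ref{eq:tight}) and (\ref{eq:isolate}), $N^{3/2-s}X(\chi_N)$ is tight. As $\frac32-s>\tau$, this contradicts Lemma \ref{super}.

Suppose finally that $\beta=4$, so that $s=1$. The functions $\sum_b\e_bf_{\rho_b}$, with signs $\e_b=\pm1$, are bounded in $\mathcal B$ uniformly in $N$, $L$ and the signs. So $\sqrt N\sum_b\e_b\Gamma(f_{\rho_b})$ is uniformly tight. For independent random signs and complex numbers $z_b$, the Paley-Zygmund inequality gives $\P(|\sum\e_bz_b|^2\ge\frac12\sum|z_b|^2)\ge\frac1{12}$. Hence $N\sum_b|\Gamma(f_{\rho_b})|^2$ is tight uniformly in $N$ and $L$. By (\ref{eq:isolate}) with $\ell=L/N$,
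\[
N\sum_b\E|\Gamma(f_{\rho_b})-X(\rho_b)|^2\le C .
\]
Thus $U$ is tight uniformly in $N$ and $L$, which contradicts Lemma \ref{critical}.
\end{proof}

\section{Identification of the Fluctuations of the Young Diagram}\label{diagram}

The covariance in Theorem \ref{CLT} was identified in \cite{ES,GA} with that of a sectional derivative of the Gaussian free field. On a single level it is the covariance of white noise. Let $\mathsf B$ be a standard Brownian motion and let $\Sigma$ be the distribution function of the semicircle law. Then the limit of $\Phi_N(f)$ is
\[
\sqrt{2/\beta}\int f'(x)\,d\mathsf B(\Sigma(x)).
\]
The rectangular Young diagram of $Y_N$ is $w_N(x)=D_N(|\cdot-x|)$, and the Vershik-Kerov-Logan-Shepp curve is $\Omega(x)=\Omega_{|\cdot-x|}$. The following extends the pointwise central limit theorem of \cite{ES} from $\beta=1,2$ to all $\beta$.

\begin{corollary}
For every $\beta>0$, in the sense of finite-dimensional distributions and with convergence of means and covariances,
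\[
\sqrt N\big(w_N(x)-\Omega(x)\big)\to\sqrt{2/\beta}\,\big(\mathsf B(1)-2\mathsf B(\Sigma(x))\big).
\]
\end{corollary}

\begin{proof}
The function $|\cdot-x|$ lies in $H^s_{\rm loc}$ for all $s<\frac32$, and $S_\beta$ contains such an $s$ for every $\beta$. Apply Theorem \ref{CLT}.
\end{proof}

\end{document}
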